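\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator\UCA{UCA}
\DeclareMathOperator\CA{CA}
\DeclareMathOperator\UCAN{UCAN}
\DeclareMathOperator\CAN{CAN}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A Short Proof of the Lower Bound for Uniform Strength-$2$ Covering Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  An array over $v$ symbols is a covering array of strength $2$ if any
  two of its columns contain all $v^2$ ordered pairs of symbols. It is
  \emph{uniform} if, within each column, the frequencies of the
  symbols differ by at most one. Kokkala, Meagher, Naserasr, Nurmela,
  \"Osterg{\aa}rd, and Stevens proved a quadratic inequality for the
  number of rows of a uniform covering array, along with a necessary
  condition for equality. In this paper both are derived by counting
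  pairs of rows that agree in one column and differ in another. The
  covering property supplies these pairs directly, so the maximization
  in the original proof is not needed, and uniformity is used only in
  a final substitution. The same count shows that for $v\geq 2$ every
  covering array with $v+2$ columns, uniform or not, has at least
  $v^2+(\sqrt{8v-7}-1)/2$ rows.
\end{abstract}

\section{Introduction}\label{intro}

Let $k\geq 2$. A \emph{covering array} $\CA(N;k,v)$ of strength $2$
has $N$ rows, $k$ columns, and entries from a set of $v$ symbols, and
any two of its columns contain each ordered pair of symbols in some
row. We call the array \emph{uniform}, and write $\UCA(N;k,v)$, when
the frequency of each symbol in each column is $\lfloor N/v\rfloor$ or
$\lceil N/v\rceil$. For given $k$ and $v$, the least possible numbers
of rows of these two kinds of arrays are $\CAN(k,v)$ and $\UCAN(k,v)$.
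See \cite{col} for a survey.

Clearly $N\geq v^2$, and the arrays with $N=v^2$ are the orthogonal
arrays of index one. Further lower bounds were developed by Stevens,
Moura, and Mendelsohn \cite{smm}. Stevens \cite{ste} conjectured that
$\CAN(v+2,v)\geq v^2+v-1$, and Meagher and Stevens \cite{ms}
conjectured that $\UCAN(k,v)=\CAN(k,v)$ for all parameters.

Kokkala, Meagher, Naserasr, Nurmela, \"Osterg{\aa}rd, and Stevens
\cite[Theorem~1]{kok} obtained a general bound for uniform arrays,
which in particular proves the first conjecture in the uniform case.
Their proof, the only earlier one known to us, applies inclusion and
exclusion to pairs of rows. It therefore needs an upper bound on the
number of pairs that agree in two given columns. That bound is found
by maximizing a sum of binomial coefficients over the possible
multiplicities of pairs of symbols, and then evaluating the maximum
for a uniform column.

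In this paper we count the pairs of rows that agree in one given
column and \emph{differ} in another. For these a lower bound is
wanted, and the definition of a covering array provides enough of them
at once. Summing a quadratic function of the number of agreements
between rows is a classical method. It gives the Plackett--Burman
bound (see the exposition by Stinson \cite{sti}), and the use of a
product of two consecutive integers as the quadratic goes back to Bose
and Bush \cite{bb}.

The proof, which relies on no outside result, is given in
Section~\ref{uniformSec}. Section~\ref{generalSec} records a
consequence for arrays that need not be uniform, and
Section~\ref{discussionSec} compares the argument with that of
\cite{kok}.

\section{Bounds from agreements between rows}\label{boundSec}

\subsection{The bound for uniform covering arrays}\label{uniformSec}

The following is Theorem~1 of \cite{kok}.

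\begin{theorem}\label{main_thm}
Suppose that $C$ is a $\UCA(N;k,v)$, and write $N=vd+i$ with
$0\leq i<v$. Then
\begin{multline}\label{eq:main}
(k^2-3k+2v)N^2-v\bigl(k(2v-1)-2\bigr)(k-1)N\\
+k\bigl(k(v^4-v^3+vi-i^2)-(v^4-v^3+3vi-3i^2)\bigr)\geq 0.
\end{multline}
If equality holds, then any two rows of $C$ agree in exactly one or
exactly two columns.
\end{theorem}

\begin{proof}
Sums run over the $N(N-1)$ ordered pairs of distinct rows, and $a$
denotes the number of columns in which the two rows agree.

Fix columns $c\neq c'$ and mark $v^2$ rows, one for each pair of
symbols in these columns. Every row agrees in $c$ and differs in $c'$
with exactly $v-1$ marked rows. So the ordered pairs of rows that
agree in $c$ and differ in $c'$ include $v^2(v-1)$ with both rows
marked and $2(N-v^2)(v-1)$ with one row marked, a total of
$(v-1)(2N-v^2)$. A given pair of rows agrees in $c$ and differs in
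$c'$ for $a(k-a)$ of the $k(k-1)$ choices of $(c,c')$. Hence
\begin{equation}\label{eq:count}
k(k-1)(v-1)(2N-v^2)\;\leq\;\sum a(k-a)\;\leq\;(k-3)\sum a+2N(N-1),
\end{equation}
where the last two expressions differ by $\sum(a-1)(a-2)\geq 0$.

By uniformity, each column contributes
$i(d+1)^2+(v-i)d^2-N=(N^2-vN+vi-i^2)/v$ to $\sum a$. Multiplying
\eqref{eq:count} by $v$ thus gives
\[
k(k-3)(N^2-vN+vi-i^2)+2vN(N-1)-k(k-1)(v^2-v)(2N-v^2)\geq 0,
\]
and collecting powers of $N$ turns this into \eqref{eq:main}. Equality
forces $(a-1)(a-2)=0$ for every pair of rows.
\end{proof}

\subsection{Arbitrary covering arrays with $v+2$ columns}\label{generalSec}

This subsection is not needed for Theorem~\ref{main_thm}.
Inequality~\eqref{eq:count} was proved before uniformity was used, so
it holds for every covering array. It shows that a counterexample to
the conjecture of Stevens must have a column whose imbalance is at
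least the number of rows saved. For a column $c$ in which symbol $x$
occurs $f_x$ times, note that $f_x\geq v$ and put
\[
w_c=\sum_x\binom{f_x-v}{2}.
\]

\begin{theorem}\label{column_thm}
Let $v\geq 2$. Every $\CA(N;v+2,v)$ has a column $c$ with
$w_c\geq v^2+v-1-N$.
\end{theorem}

\begin{proof}
Put $K=(v+2)(v-1)$ and $m=K+1-N=v^2+v-1-N$. We may assume that
$m\geq 1$, and $N\geq v^2$ gives $m\leq v-1$. Column $c$ contributes
\[
\sum_x f_x(f_x-1)=2w_c+v(2N-v^2)-v^2
\]
to $\sum a$. If $w$ is the average of the numbers $w_c$, then
\eqref{eq:count} with $k=v+2$ reads
\[
K(v+1)(2N-v^2)\leq K\bigl(2w+v(2N-v^2)-v^2\bigr)+2N(N-1),
\]
that is, $Kw\geq Nm$. Since $N=K-(m-1)$ and $m(m-1)<K$, we get
$w>m-1$. The $w_c$ are integers, so one of them is at least $m$.
\end{proof}

The first bound below is contained in \cite[Corollary~2]{kok}.

\begin{corollary}\label{general_cor}
For $v\geq 2$,
\[
\UCAN(v+2,v)\geq v^2+v-1
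\quad\text{and}\quad
\CAN(v+2,v)\geq v^2+\frac{\sqrt{8v-7}-1}{2}.
\]
\end{corollary}

\begin{proof}
A uniform array with $N<v^2+v-1$ would have every $f_x\leq v+1$ and so
every $w_c=0$, contrary to Theorem~\ref{column_thm}. In an arbitrary
array, the numbers $f_x-v$ of a column are nonnegative and have sum
$E=N-v^2$, so $w_c\leq\binom{E}{2}$. Theorem~\ref{column_thm} now
gives $\binom{E}{2}\geq v-1-E$, or $E^2+E\geq 2(v-1)$, which is the
second bound.
\end{proof}

\section{Discussion of results}\label{discussionSec}

Two ingredients of the proof of Theorem~\ref{main_thm} are shared with
\cite{kok}. One is the evaluation of $\sum a$. The other is
$(a-1)(a-2)\geq 0$, which appears there as the truncation of inclusion
and exclusion after two terms.

What has been removed is the main step of the original proof, the
estimate for pairs of rows that agree in two columns. That step
introduces the multiplicity of every pair of symbols in every pair of
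columns, solves a constrained maximization problem for each symbol,
and uses uniformity a second time to add up the maxima. Here it is
replaced by the observation that each row has $v-1$ marked partners.
Two rows that agree in $c$ either agree or differ in $c'$, so the two
estimates are numerically equivalent, and Theorem~\ref{column_thm}
could also be extracted from the estimates in \cite{kok}. The gain
from passing to the complement is that the bound $(v-1)(2N-v^2)$ is
linear in $N$ and does not involve the frequencies of the symbols. It
can therefore be read off from any choice of marked rows.

The second bound of Corollary~\ref{general_cor} is not stated in
\cite{kok}. We have not compared it in detail with the results of
\cite{ste,smm}, and claim no priority for it. After rounding up, it
gives the true values $\CAN(4,2)=5$ and $\CAN(5,3)=11$. For large $v$
it is well below the conjectured bound $v^2+v-1$, and neither of the
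conjectures in Section~\ref{intro} is settled here.

\end{document}
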